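\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title[Partition functions of optimal medians]{A short proof that the partition function of optimal medians with Hamming distance is \#P-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mikl\'os and Smith proved that the partition function of optimal medians of binary strings with factorial weights, which counts most parsimonious scenarios on a star tree, is \#P-complete. We give a one-page proof by a reduction from \#3SAT that uses one prime and one oracle call. The same strings yield, in a few lines each, their \#P-completeness theorems for other weight functions and for binary trees. We also show that the factorial partition function has no FPRAS unless RP=NP, a question they left open.
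\end{abstract}

\maketitle

\section{The partition function}
\label{sec:intro}

Let $B=\{\nu_1,\ldots,\nu_m\}$ be a multiset of binary strings of a common length, and write $H$ for Hamming distance. The strings $\mu$ for which $\sum_i H(\nu_i,\mu)$ is smallest are the \emph{optimal medians}, or simply \emph{medians}, of $B$. They form a set $\M(B)$. A non-negative function $f$ determines the partition function
\[Z(B,f(x))=\sum_{\mu\in\M(B)}\ \prod_{i=1}^m f(H(\nu_i,\mu)).\]
We call the product the \emph{weight} of $\mu$.

The choice $f(x)=x!$ comes from phylogenetics. Place the strings of $B$ at the leaves of a star. A \emph{most parsimonious scenario} specifies a median for the center and, on each edge, the order in which the differing bits are flipped. There are $Z(B,x!)$ such scenarios. The same number arises in the Single Cut-or-Join model of genome rearrangement \cite{FM} when the coordinates stand for adjacencies with pairwise disjoint gene extremities. Hardness results for strings therefore apply to that model too.

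Mikl\'os and Smith \cite[Theorem 4.4]{MS} proved that calculating $Z(B,x!)$ is \#P-complete, and theirs is the only proof we know. It encodes each clause of a formula by a table of 50 strings, adds two further families of strings and many padding coordinates, and sorts the medians into four classes. Following Brightwell and Winkler \cite{BW}, it then counts modulo many primes and combines the residues using prime number estimates and the Chinese Remainder Theorem.

We keep three ideas from \cite{MS}: each variable gets two coordinates, strings come in complementary pairs, and $d!$ is divisible by a prime $p$ exactly when $d\ge p$. The simplification comes from using strings of length exactly $2(p-1)$. A complementary pair then contributes a multiple of $p$ to the weight of $\mu$ unless $\mu$ is equidistant from its two members. Equidistance is a linear equation, and with slack variables every constraint becomes such an equation, so the tables, the padding coordinates and the classes of medians are no longer needed. Repeating the strings replaces $p$ by a large power of $p$, so one prime is enough.

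Section~\ref{sec:complexity} recalls the complexity background. Sections~\ref{sec:setup} and~\ref{sec:factorial} prove the main theorem, and the sections after them are independent applications of the same encoding. Section~\ref{sec:approx} treats approximation of $Z(B,x!)$, Section~\ref{sec:general} treats other weight functions, and Section~\ref{sec:binary} treats binary trees.

\section{Computational complexity}
\label{sec:complexity}

A function belongs to \#P if it counts witnesses of polynomial length that can be checked in polynomial time. It is \emph{\#P-complete} if, in addition, every function in \#P can be computed in polynomial time with it as an oracle. We regard a \emph{3CNF} as a conjunction of clauses, each a non-empty set of at most three literals. The problem 3SAT asks whether a 3CNF has a satisfying truth assignment, and \#3SAT asks how many it has.

\begin{thm}[Cook \cite{Cook}, Valiant \cite{Valiant}]
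3SAT is NP-complete, and \#3SAT is \#P-complete.
\end{thm}

\begin{lemma}
\label{lem:membership}
The function $B\mapsto Z(B,x!)$ belongs to \#P.
\end{lemma}

\begin{proof}
Take the most parsimonious scenarios as witnesses. A string is a median exactly when it agrees, in each coordinate, with at least half of the strings of $B$. This condition and the orderings on the edges can be checked in polynomial time.
\end{proof}

\section{Encoding a formula in binary strings}
\label{sec:setup}

We express satisfiability by asking that certain sets be split exactly in half. Constraints of this kind are familiar from 2-2 Set Splitting \cite{Gur}, and our slack variables play the same role as in the textbook reduction from 3SAT to Subset Sum.

Fix a 3CNF $\Gamma=c_1\wedge\cdots\wedge c_k$ with $n\geq 1$ variables and $\gamma$ satisfying assignments, and fix any integer $N\ge n+3k+4$. Introduce new variables $a_i,b_i,b_i'$ for $1\le i\le k$ and $z_1,\ldots,z_r$, where $r=N-n-3k\ge4$. There are now $N$ variables. Let $U$ be the set of their $2N$ literals, and identify binary strings of length $2N$ with subsets of $U$.

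\begin{defn}
\label{def:S}
The family $\cS$ consists of the empty set and
\begin{enumerate}
\item the set $\{x,\ov{x}\}$ for each of the $N$ variables $x$;
\item the sets $\{b_i,\ov{b_i'}\}$ for $1\le i\le k$ and $\{z_1,\ov{z_j}\}$ for $2\le j\le r$;
\item the $8$-element set $c_i\cup\{a_i,b_i,b_i'\}\cup\{z_1,\ldots,z_{5-|c_i|}\}$ for $1\le i\le k$.
\end{enumerate}
A string $\mu\subseteq U$ is \emph{balanced} if $H(\mu,S)=N$ for every $S\in\cS$.
\end{defn}

\begin{lemma}
\label{lem:balanced}
There are exactly $2\gamma$ balanced strings.
\end{lemma}

\begin{proof}
We have $H(\mu,S)=|\mu|+|S|-2|\mu\cap S|$ and $\emptyset\in\cS$. So $\mu$ is balanced if and only if $|\mu|=N$ and $\mu$ contains exactly half of each set in (1)--(3).

For the sets in (1), this says that $\mu$ is the set of true literals of a $0/1$ assignment, which already implies $|\mu|=N$. For the sets in (2), it says that $b_i=b_i'$ and $z_1=\cdots=z_r$. The complement of a balanced string is balanced, so exactly half of the balanced strings have every $z_j=0$. We count these. If $\ell_i\in\{0,1,2,3\}$ literals of $c_i$ are true, then the condition from (3) reads
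\[\ell_i+a_i+2b_i=4.\]
This has exactly one solution $(a_i,b_i)\in\{0,1\}^2$ if $\ell_i\ge1$, and none if $\ell_i=0$. The count is therefore $\gamma$.
\end{proof}

\section{The complexity of computing $Z(B,x!)$}
\label{sec:factorial}

\begin{thm}
\label{thm:main}
It is \#P-complete to calculate $Z(B,x!)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:membership}, it suffices to compute $\gamma$ from one value of $Z(B,x!)$. Bertrand's postulate gives a prime $p$ with $n+3k+4<p\le 2(n+3k+4)$, and trial division finds one. Construct $\cS$ with $N=p-1$. Let $B$ contain $n$ copies of $S$ and $n$ copies of $U\setminus S$ for each $S\in\cS$. This takes polynomial time.

For all strings $\mu,S\subseteq U$,
\begin{equation}
\label{eq:pair}
H(\mu,S)+H(\mu,U\setminus S)=2N.
\end{equation}
Hence every string has the same total distance to $B$, and every string is a median.

If $\mu$ is balanced, then its distance to each string of $B$ is $p-1$. Its weight is $K:=((p-1)!)^{|B|}$, which is coprime to $p$. If $\mu$ is not balanced, then for some $S\in\cS$ one of the two distances in \eqref{eq:pair} is at least $N+1=p$. The corresponding string occurs $n$ times in $B$, so $p^n$ divides the weight of $\mu$. By Lemma~\ref{lem:balanced},
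\[Z(B,x!)\equiv 2K\gamma \pmod{p^n}.\]
Since $p$ is odd, $2K$ is invertible modulo $p^n$. Since $0\le\gamma\le2^n<p^n$, we recover $\gamma$ in polynomial time as the least non-negative residue of $(2K)^{-1}Z(B,x!)$.
\end{proof}

\section{Stochastic approximation of $Z(B,x!)$}
\label{sec:approx}

An \emph{FPRAS} for $Z(B,x!)$ is a randomized algorithm that estimates it within a factor $1+\epsilon$, with probability at least $3/4$, in time polynomial in the input size and $1/\epsilon$. An \emph{FPAUS} outputs a most parsimonious scenario whose distribution is within total variation distance $\epsilon$ of uniform, in time polynomial in the input size and $\log(1/\epsilon)$. Mikl\'os, Kiss and Tannier \cite{MKT} ruled out such algorithms on binary trees unless RP=NP. For stars the question was left open in \cite[Section 5]{MS}, and the existence of an FPRAS is still listed as unknown in \cite[Table 1]{Bailey}.

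In Section~\ref{sec:factorial} the balanced strings are the lightest medians. We now make them the heaviest, using a Hadamard matrix together with the padding by ``additional ones'' from \cite{MS}. Hadamard matrices have been used in hardness proofs for related problems, including discrepancy \cite{CNN} and the aggregation of binary clusterings \cite{CHS}.

\begin{thm}
\label{thm:approx}
If $Z(B,x!)$ has an FPRAS or an FPAUS, then RP=NP.
\end{thm}

\begin{proof}
Construct $\cS$ with $N$ the least power of two that is at least $n+3k+4$, and put $d(\mu,\nu)=H(\mu,\nu)-N$. When strings are viewed as $\pm1$ vectors, $\langle\mu,\nu\rangle=-2d(\mu,\nu)$. Let $h_0=\emptyset,h_1,\ldots,h_{2N-1}$ be the rows of Sylvester's Hadamard matrix of order $2N$. For each $S$, the symmetric differences $S\triangle h_j$ form an orthogonal basis, so Parseval's identity gives $\sum_{j} d(\mu,S\triangle h_j)^2=N^2$. Let $\cT$ be the multiset of all $S\triangle h_j$ with $S\in\cS$ and $j\ge1$, and set $Q=|\cS|N^2$. Then
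\[E(\mu):=\sum_{\nu\in\cT}d(\mu,\nu)^2=Q-\sum_{S\in\cS}d(\mu,S)^2.\]
Thus $E(\mu)=Q$ if $\mu$ is balanced, and $E(\mu)\le Q-1$ otherwise.

Set $L=4QN$ and $t=8LN$. To form $B$, take $t$ copies of $\nu$ and of $U\setminus\nu$ for each $\nu\in\cT$. Then, for each of these copies, append $L-N$ new coordinates in which that copy is $1$ and all other strings are $0$. The multiset $B$ has polynomial size. Its $4^N$ medians are arbitrary on $U$ and zero elsewhere. A complementary pair contributes $(L+d)!\,(L-d)!$ to the weight $W(\mu)$ of a median, where $d=|d(\mu,\nu)|\le N$, and
\[\log\frac{(L+d)!\,(L-d)!}{L!^2}=\sum_{i=1}^d\int_{L-d+i}^{L+i}\frac{du}{u}\in\left[\frac{d^2}{L+N},\frac{d^2}{L-N}\right].\]
Summing over the pairs gives
\[\frac{tE(\mu)}{L+N}\le\log\frac{W(\mu)}{L!^{|B|}}\le\frac{tE(\mu)}{L-N}.\]
Every unbalanced median therefore has weight at most $A:=L!^{|B|}\exp\bigl(t(Q-1)/(L-N)\bigr)$. Every balanced median has weight at least $e^{4N}A$, because
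\[\frac{tQ}{L+N}-\frac{t(Q-1)}{L-N}=\frac{t(L+N-2QN)}{L^2-N^2}\ge\frac{t}{2L}=4N.\]

By Lemma~\ref{lem:balanced}, $Z(B,x!)\le4^NA$ if $\Gamma$ is unsatisfiable, and $Z(B,x!)\ge e^{4N}A>13^N\cdot4^NA$ if $\Gamma$ is satisfiable. The number $A$ can be computed within a factor $2$ in polynomial time, so an FPRAS would decide 3SAT with bounded error. This gives $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies RP=NP \cite{Ko}.

Finally, if $\Gamma$ is satisfiable, then fewer than a $13^{-N}$ fraction of the scenarios have an unbalanced median. An FPAUS with $\epsilon=1/4$ would then return a balanced median with probability more than $1/2$. Such a median certifies that $\Gamma$ is satisfiable, so again RP=NP.
\end{proof}

\section{Other weight functions}
\label{sec:general}

For log-convex and log-concave $f$, Mikl\'os and Smith \cite[Section 6]{MS} count the medians whose weight lies on one side of a threshold. They assume an additional inequality among eight consecutive values of $f$, which our encoding does not need.

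\begin{thm}
Let $f$ map the non-negative integers to the positive rationals, with $f(x)$ computable in time polynomial in $x$. Suppose that $f(x)^2<f(x-1)f(x+1)$ for all $x\ge1$. Given $B$ and a rational $D$, it is \#P-complete to count the medians of weight at most $D$, and NP-complete to decide whether there is one. If instead $f(x)^2>f(x-1)f(x+1)$ for all $x\geq 1$, the same holds for medians of weight at least $D$.
\end{thm}

\begin{proof}
The medians themselves are witnesses, so the problems lie in \#P and NP. Take $N=n+3k+4$, and let $B$ contain $S$ and $U\setminus S$ for each $S\in\cS$. By \eqref{eq:pair}, every string is a median, and each pair contributes $f(N+d)f(N-d)$ for some $0\le d\le N$. In the first case the ratios $f(x+1)/f(x)$ are strictly increasing, so this product has its unique minimum at $d=0$. The medians of weight at most $D=f(N)^{|B|}$ are therefore exactly the $2\gamma$ balanced strings. The second case follows by applying the first to $1/f$.
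\end{proof}

\section{Binary trees}
\label{sec:binary}

Let $T$ be a rooted binary tree whose leaves are labeled with strings. A labeling $\varphi$ of all vertices that extends the leaf labels is \emph{most parsimonious} if it minimizes $\sum_{uv\in E(T)}H(\varphi(u),\varphi(v))$. The problem \#Binary asks for the sum of $\prod_{uv\in E(T)}H(\varphi(u),\varphi(v))!$ over the most parsimonious labelings. The next theorem is \cite[Theorem 9.1]{MS}, where it is proved by a separate construction built on a 248-leaf tree from \cite{MKT}.

\begin{thm}
The problem \#Binary is \#P-complete.
\end{thm}

\begin{proof}
The minimum total distance can be computed in polynomial time \cite{Fitch}. So the problem lies in \#P, with a labeling and an ordering of the flips on each edge as a witness.

Let $B$ be the multiset in the proof of Theorem~\ref{thm:main}. Take any binary tree with $|B|/2$ leaves and attach two children to each leaf. Label these pairs of siblings with the complementary pairs of $B$. By \eqref{eq:pair}, the edges at the new leaves contribute $N|B|$ to the total distance under every labeling. A labeling is therefore most parsimonious exactly when all internal vertices carry one common string $\mu$, which may be arbitrary. The product of factorials is then the weight of $\mu$. The answer to this instance is $Z(B,x!)$, from which we recover $\gamma$ as before.
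\end{proof}

\section{Conclusion}

A single encoding, which turns satisfying assignments into strings equidistant from given complementary pairs, yields the \#P-completeness results of \cite{MS} for stars, for weight thresholds and for binary trees. It also shows that the scenarios on a star can be neither approximately counted nor almost uniformly sampled in polynomial time unless RP=NP. We have not revisited the approximation results of \cite[Section 7]{MS} for log-concave weights. Our reductions use a number of strings that grows with the formula, and it would be interesting to know how slowly that number can grow.

\end{document}
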